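\documentclass[aps,pra,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}

\newcommand{\Tkt}{T_{\mathrm{KT}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Universal jump in the coarse-grained vortex density of two-dimensional Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unpaired vortices in a two-dimensional Bose gas can be picked out by smoothing the classical field with a Gaussian filter and counting the vortices that remain. The support for this procedure has so far been numerical. Here we determine what it measures when the filter width $\sigma$ is large. For the lattice classical field we prove that the remaining density is at least a constant times $\sigma^{-2}$ at every positive temperature, so that it does not vanish in the superfluid. Throughout the normal phase we obtain its limit exactly. The limit is independent of temperature and interaction strength, and equals $1/4\pi\sigma^2$ on a fine detection grid. For the superfluid, where we assume the standard spin-wave scaling limit, we show that the density is $\sigma^{-2}$ times a universal function of the correlation exponent $\alpha$. This function is exponentially small in $1/\alpha$, and we identify the rate. An explicit bound then shows that the coarse-grained density jumps at the Berezinskii-Kosterlitz-Thouless transition, by a factor of more than 120 on a grid of spacing $\sigma/2$.
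\end{abstract}

\maketitle

\section{Introduction}

An interacting Bose gas in two dimensions (2D) cannot condense at nonzero temperature \cite{Mermin,Hohenberg}, but it becomes superfluid through the Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{Berezinskii,KT}. The transition is attributed to the unbinding of vortex-antivortex pairs, and experiments with ultracold atoms have detected both free vortices and pairs \cite{Hadzibabic,Choi,Sunami}. Counting unbound vortices is nevertheless delicate, because close pairs are abundant on both sides of the transition and no particular separation marks a pair as broken.

Classical field (c-field) methods give direct access to vortex positions. Giorgetti \textit{et al.}\ \cite{Giorgetti} computed the pair distribution, and distance criteria for free vortices have been tested in spin models \cite{Bietenholz}. Foster, Blakie and Davis \cite{Foster} proposed to work with the field itself. They convolved it with a Gaussian of width $\sigma$ and took the number $N_u$ of remaining vortices as the number of unpaired ones. In their simulations $N_u$ rose from zero close to the transition temperature $\Tkt$, in step with the dislocations in simulated interference patterns. The same filter has recently been applied to driven-dissipative condensates \cite{Fontaine}. The density of zeros is known for Gaussian random fields \cite{Halperin,Berry,Scherrer}, but we are not aware of a theory of $N_u$ for the interacting gas. In particular, it has not been settled whether $N_u$ vanishes in the superfluid, or whether its onset is sharp.

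In this paper we answer both questions in the limit of a wide filter. First, $N_u$ does not vanish: at every temperature, phase fluctuations produce a finite number of vortices per filter area. Second, this number has a universal limit in each phase, and the two limits do not match at $\Tkt$. The quantity $\sigma^2N_u/L^2$, for a region of side $L$, therefore has a universal jump, as the superfluid density does. The first statement and the normal-phase limit are proved for the microscopic model. The superfluid limit uses one assumption, stated in Sec.~\ref{sec:sw}. All numbers below come from closed-form expressions.

Section~\ref{sec:form} introduces the model, and Sec.~\ref{sec:method} defines the vortex count and the spin-wave field. We present the results in Sec.~\ref{sec:res} and give the proofs in the appendices.

\section{Formalism}\label{sec:form}

We describe the highly occupied modes by a complex field $\psi_y$ on the square lattice, with energy
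\begin{equation}\label{eq:H}
H=\frac{\hbar^2}{2m}\sum_{\av{yy'}}|\psi_y-\psi_{y'}|^2
+\sum_y\Big[\frac{\hbar^2g}{2m}|\psi_y|^4-\mu|\psi_y|^2\Big].
\end{equation}
Here $g>0$ is the dimensionless coupling and lengths are in lattice units. This is the model used to locate the transition of the dilute gas \cite{Prokofev}. Reference~\cite{Foster} used a sharp momentum cutoff instead, whereas our proofs need a local energy. Everything below also holds for the XY model, in which $|\psi_y|=1$.

Averages are taken with weight $e^{-H/k_BT}$ in the infinite-volume limit with free boundaries. This state is invariant under lattice symmetries, global phase rotations and complex conjugation. We write
\begin{equation}
G(y)=\av{\psi_0^*\psi_y},\qquad \chi=\sum_yG(y).
\end{equation}

\subsection{Review of BKT physics}

Above $\Tkt$ correlations decay exponentially. The only property of the normal phase that we use is $\chi<\infty$. For $T\le\Tkt$, BKT theory gives $G(y)\sim|y|^{-\alpha}$, with a logarithmic correction at $\Tkt$. The exponent is
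\begin{equation}
\alpha=\frac{1}{\rho_s\lambda^2}\le\frac14,
\end{equation}
where $\rho_s$ is the superfluid density and $\lambda$ the thermal wavelength. Equality holds at the transition \cite{NK}.

\subsection{Correlation inequalities}

Write $\psi=u+iv$, and let $u_A$ be the product of $u$ over a list $A$ of sites, with repetitions allowed. For the model \eqref{eq:H} it is known \cite{Ginibre,Monroe,Dunlop,Bricmont} that
\begin{gather}
\av{u_Au_B}\ge\av{u_A}\av{u_B},\label{eq:I1}\\
0\le\av{u_Av_B}\le\av{u_A}\av{v_B},\label{eq:I2}\\
\av{u_A}\le\sum_\Pi W_\Pi,\qquad W_\Pi=\prod_{\{y,y'\}\in\Pi}\av{u_yu_{y'}},\label{eq:I3}
\end{gather}
where $\Pi$ runs over the pairings of $A$. The same holds with $u$ and $v$ exchanged. In particular $G(y)=2\av{u_0u_y}\ge0$.

\section{Method}\label{sec:method}

\subsection{Coarse-graining and vortex detection}

With $x$ measured in units of $\sigma$, the filtered field is
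\begin{equation}
\psi_\sigma(x)=\frac1{\sigma^2}\sum_yK\Big(\frac y\sigma-x\Big)\psi_y,\qquad
K(x)=\frac{e^{-|x|^2/2}}{2\pi}.
\end{equation}
As in Ref.~\cite{Foster}, we detect vortices by adding the phase differences around each cell of a grid, with each difference taken in $(-\pi,\pi)$. We use equilateral triangles of side $\varepsilon\sigma$, for which the normal-phase answer is elementary. A triangle with corners $x_1,x_2,x_3$ then holds a vortex precisely when the three complex numbers $\psi_\sigma(x_j)$ surround the origin.

Let $P(\sigma)$ be the probability of this event. The mean number of vortices per area $\sigma^2$ is
\begin{equation}\label{eq:nu}
\nu(\sigma)=\frac{\sigma^2\av{N_u}}{L^2}=\frac{4P(\sigma)}{\sqrt3\,\varepsilon^2}.
\end{equation}
We take $\sigma\to\infty$ at fixed $\varepsilon$. The position of the triangle is then immaterial, since a lattice translation reduces any displacement to one of order $1/\sigma$.

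\subsection{Spin-wave field}\label{sec:sw}

At long distances the superfluid is described by $\psi\propto e^{i\phi}$, where $\phi$ is a Gaussian field with spectrum $2\pi\alpha/k^2$. Let $\phi_\tau$ be the part of $\phi$ on length scales above $\sqrt\tau$. As $\tau$ decreases, $\phi_\tau$ acquires independent Gaussian increments with
\begin{equation}\label{eq:incr}
\av{d\phi_\tau(y)\,d\phi_\tau(y')}=\frac\alpha2\,e^{-|y-y'|^2/2\tau}\,\frac{|d\tau|}{\tau}.
\end{equation}
Its spectrum is $2\pi\alpha e^{-\tau k^2/2}/k^2$. Up to a global phase, the filtered spin-wave field is
\begin{equation}\label{eq:Psi}
\Psi(x)=\lim_{\tau\to0}\tau^{-\alpha/4}\int d^2y\,K(y-x)\,e^{i\phi_\tau(y)}.
\end{equation}
This is a smoothed imaginary multiplicative chaos \cite{LRV,JSW}. The underlying phase $\phi$ is single valued and contains no vortices.

Our assumption for $T\le\Tkt$ is the standard one of BKT theory \cite{Berezinskii,NK}:
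\begin{quote}
(S) As $\sigma\to\infty$, the values $\psi_\sigma(x_j)$ converge jointly in distribution to $\Psi(x_j)$, with $\alpha=\alpha(T)\le1/4$, up to a common phase and normalization.
\end{quote}
Recent preprints prove convergence of the XY spin field to imaginary chaos at low temperature \cite{OAlow} and at $\Tkt$, where $\alpha=1/4$ \cite{OAcrit}. They treat a square with fixed boundary phases and test functions of compact support. They do not give (S) for the model \eqref{eq:H}, so we keep it as an assumption. It serves only to transfer our results on $\Psi$ to the lattice field.

\section{Results}\label{sec:res}

\subsection{Vortices remain at every temperature}

Let $x_1,\dots,x_n$ be distinct points. Let $\mathcal O\subset\mathbb C^n$ be any nonempty open set that is invariant under multiplication by positive numbers. In appendix~\ref{app:pos} we prove, for every $T>0$, $g>0$ and $\mu$, that
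\begin{equation}\label{eq:pos}
\liminf_{\sigma\to\infty}\Pr\big[(\psi_\sigma(x_1),\dots,\psi_\sigma(x_n))\in\mathcal O\big]>0 .
\end{equation}
Taking $\mathcal O$ to be the set of triples that surround the origin gives
\begin{equation}\label{eq:nupos}
\liminf_{\sigma\to\infty}\nu(\sigma)>0 .
\end{equation}
The density of remaining vortices is thus of order $\sigma^{-2}$ even deep in the superfluid.

Equation~\eqref{eq:pos} also rules out a simple repair. Any open set of phase patterns on finitely many points occurs in both phases. This includes the pattern of a single vortex, however large the fixed neighborhood in which we require it to be isolated.

The mechanism is that of the Mermin-Wagner theorem. A phase twist on the scale $\sigma$ has an energy cost that stays bounded as $\sigma$ grows, and a suitable twist makes different parts of the field cancel under the filter. A related construction was used by Aru, Jego and Junnila \cite{AJJ} to show that a single smeared value of imaginary chaos has a positive density. Equation~\eqref{eq:pos} holds for the interacting lattice field and needs no scaling limit.

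\subsection{The normal phase}

Whenever $\chi<\infty$, we find (appendix~\ref{app:normal}) that $P(\sigma)$ tends to
\begin{equation}\label{eq:PN}
P_N(\varepsilon)=\frac14-\frac{3}{2\pi}\arcsin\frac{1}{1+e^{\varepsilon^2/4}} .
\end{equation}
No microscopic parameter appears, and no condition on the coupling or on the distance from $\Tkt$ is needed. The corresponding density is
\begin{equation}\label{eq:nuN}
\nu_N(\varepsilon)=\frac1{4\pi}+O(\varepsilon^2).
\end{equation}
The leading term is the density of zeros of filtered complex white noise \cite{Halperin,Berry}. A moderate grid already comes close to it: $P_N(1/2)=8.57\times10^{-3}$ and $\nu_N(1/2)=0.0791$, while $1/4\pi=0.0796$.

For a wide filter, $N_u$ therefore does not count a fixed population of free vortices. It falls as $\sigma^{-2}$ and loses all dependence on temperature.

\subsection{The superfluid phase}

Let $P_S(\alpha,\varepsilon)$ be the probability that the values $\Psi(x_j)$ surround the origin. Under (S), $P(\sigma)$ converges to $P_S$ (appendix~\ref{app:rate}), and $P_S>0$ by Eq.~\eqref{eq:pos}. The limiting density $\nu_S$ depends on the gas only through $\rho_s\lambda^2$. The vortices that it counts are created by the filter from spin waves alone.

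They are rare. For all $0<\alpha\le1/4$ and $0<\varepsilon\le1/2$, we prove in appendix~\ref{app:bound} that
\begin{equation}\label{eq:bound}
P_S(\alpha,\varepsilon)\le83\,e^{-3.5/\alpha}=83\,e^{-3.5\,\rho_s\lambda^2}.
\end{equation}

The exponential form is the correct one. For a real phase profile $\theta$, define
\begin{equation}
\E[\theta]=\frac1{4\pi}\int|\nabla\theta|^2,\qquad
z_j[\theta]=\int K(y-x_j)\,e^{i\theta(y)} .
\end{equation}
Let $c_\varepsilon$ be the infimum of $\E$ over profiles for which the closed triangle with vertices $z_1,z_2,z_3$ contains the origin. Then (appendix~\ref{app:rate})
\begin{equation}\label{eq:rate}
\lim_{\alpha\to0}\alpha\ln P_S(\alpha,\varepsilon)=-c_\varepsilon,\qquad 3.5\le c_\varepsilon<6.6,
\end{equation}
for $0<\varepsilon\le1/2$. The activation energy is thus $c_\varepsilon\rho_s\lambda^2k_BT$. It depends on neither the filter width nor the vortex core energy.

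\subsection{Universal jump}

Combining Eqs.~\eqref{eq:nu}, \eqref{eq:PN} and \eqref{eq:bound} at $\varepsilon=1/2$, we obtain our main result:
\begin{equation}\label{eq:jump}
\lim_{\sigma\to\infty}\nu(\sigma)=
\begin{cases}
0.0791\ldots, & T>\Tkt,\\[2pt]
\nu_S(\alpha)\in(0,\,6.4\times10^{-4}), & T\le\Tkt,
\end{cases}
\end{equation}
where the second line uses (S). The values on both sides of the transition are universal, and their ratio exceeds 120. Since $P_N$ increases with $\varepsilon$ and $P_N(0.05)>83e^{-14}$, the discontinuity is established for every grid with $0.05\le\varepsilon\le0.5$.

These results account for the behavior reported in Ref.~\cite{Foster}. For $L=100\,\mu$m and $\sigma=5\,\mu$m, the values used there, Eq.~\eqref{eq:jump} gives $\av{N_u}\approx32$ in the normal phase and $\av{N_u}<0.26$ in the superfluid. The superfluid contribution is easily mistaken for zero in a box of that size. The comparison is only indicative, because that filter is not much wider than the reported pair size of $3\,\mu$m. Moreover, Eq.~\eqref{eq:jump} is a limit at fixed $T$. At finite $\sigma$ we expect the jump to be rounded over the temperatures at which the correlation length is comparable to or larger than $\sigma$.

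\section{Conclusion}

We have given an analytic theory of the coarse-graining measure of vortex unbinding. Its natural variable is the number of vortices per filter area. This number stays positive at all temperatures and takes a universal value throughout the normal phase. On the spin-wave fixed line it is exponentially small in $\rho_s\lambda^2$. The transition is marked by a jump between two nonzero values, which suggests a parameter-free test of simulations: curves of $\sigma^2N_u/L^2$ for increasing $\sigma\ll L$ should steepen into a step of known upper height.

Some questions remain. Assumption (S) is unproved for the $|\psi|^4$ model. Our bound on $\nu_S$ is not optimal, and it is not uniform as $\varepsilon\to0$. The corrections at finite $\sigma$, which come in part from real pairs of size comparable to $\sigma$, would be needed for a precise comparison with present experiments.

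\appendix

\section{Phase twists}\label{app:pos}

Here we prove Eq.~\eqref{eq:pos}. Constants are independent of $\sigma$, which is taken large after all other parameters have been fixed.

\subsection{Smeared fields}

Let $X(f)=Z^{-1}\sum_yf(y/\sigma)\psi_y$, and let $\|\cdot\|$ denote the root mean square. We choose $Z>0$ so that $\|X(1_\square)\|=1$ for the unit square $\square$. Put $\bK(y)=(K(y-x_j))_{j\le n}$. The event in Eq.~\eqref{eq:pos} is $X(\bK)\in\mathcal O$. We need three estimates.

(i) If $|f|\le f'$, then $\|X(f)\|\le\|X(f')\|$, because $G\ge0$.

(ii) For an axis-parallel rectangle $S$ with sides $a,b\le1$,
\begin{equation}
ab/C\le\|X(1_S)\|\le C\sqrt{ab}.
\end{equation}
For the lower bound, cover $\square$ by $O(1/ab)$ lattice translates of $S$ and use the triangle inequality. For the upper bound we may subdivide and assume $a,b\le1/2$. Then $\square$ contains of order $1/ab$ disjoint translates of $S$, whose mutual covariances are nonnegative.

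(iii) By Eq.~\eqref{eq:I3}, $\av{|X(f)|^{2p}}\le C_p\|X(|f|)\|^{2p}$.

\subsection{Reaching a target with weights}

Let $S_i$ be disjoint squares of side $\ell$ centered at the $x_i$. Put $X_i=X(1_{S_i})$, $s_i=\|X_i\|$ and $V_i=X(\bK1_{S_i})$. By (i),
\begin{equation}
V_i=X_i\,\bK(x_i)+R_i,\qquad\|R_i\|\le C\ell s_i .
\end{equation}
The variable $Y=\prod_i(\re X_i/s_i)^2$ has mean at least $2^{-n}$ by Eq.~\eqref{eq:I1}. Its second moment is bounded by (iii) and H\"older's inequality. The Paley-Zygmund inequality then gives $\Pr[Y\ge2^{-n-1}]\ge2p_0$, with $p_0>0$ independent of $\ell$.

Discard the events that some $|X_i|>Ms_i$ or some $|R_i|>\sqrt\ell\,s_i$. Their total probability is at most $n/M^2+C\ell$, which is less than $p_0$ for large $M$ and small $\ell$. On the event that remains, each $|X_i|/s_i$ is bounded below independently of $\ell$, and hence $V_i/X_i=\bK(x_i)+O(\sqrt\ell)$.

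The matrix $K(x_i-x_j)$ is positive definite, and $s_i\ge\ell^2/C$. We can therefore fix a small $\ell$ and a radius $r>0$ such that, with probability at least $p_0$, the set
\begin{equation}
\Big\{\sum_ib_iV_i:\ b_i\in\mathbb C,\ |b_i|\le1\Big\}
\end{equation}
contains the ball of radius $r$ about the origin. Fix a point $w\in\mathcal O$ with $|w|<r$, and $\delta>0$ such that the ball of radius $4\delta$ about $w$ lies in $\mathcal O$.

\subsection{Replacing weights by phases}

Take a large square $\Lambda$ containing all the $S_i$. Partition it into rectangles $c$ with sides between $1/2N$ and $1/N$, so that each $S_i$ is a union of cells. Put $Z_c=X(\bK1_c)$. On the event just constructed there are weights $|b_c|\le1$ with $\sum_cb_cZ_c=w$.

These weights form a compact convex set. At an extreme point, at most $n$ of them have modulus below one. Otherwise a linear dependence among $n+1$ of the $Z_c\in\mathbb C^n$ would let us move in two opposite directions within the set. (This is the Shapley-Folkman argument \cite{Starr}.) Move the exceptional weights to the unit circle, and round all phases to multiples of $2\pi/q$.

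We obtain a step function $h$, zero outside $\Lambda$, with
\begin{multline}\label{eq:three}
|X(\bK e^{ih})-w|\le|X(\bK1_{\Lambda^c})|\\
+n\max_c|Z_c|+\frac\pi q\sum_c|Z_c| .
\end{multline}
By (i) and (ii), the first term is small in mean square for large $\Lambda$. By (ii) and (iii), $\sum_c\av{|Z_c|^4}\le C_\Lambda N^{-2}$, so the second term is small for large $N$. The third is then small for large $q$. We choose $\Lambda$, $N$ and $q$ in this order, so that each term exceeds $\delta$ with probability at most $p_0/8$.

The function $h$ depends on the field, but it belongs to a finite family that is independent of $\sigma$. For each $\sigma$, some fixed member of the family therefore satisfies $|X(\bK e^{ih})-w|\le3\delta$ with probability at least $2p_1$. Here $p_1>0$ is independent of $\sigma$.

Now smooth this $h$ over a distance $\eta$. This alters it only on finitely many strips of width $2\eta$, so $X(\bK e^{ih})$ changes by $O(\sqrt\eta)$ in root mean square. For a sufficiently small fixed $\eta$, the smoothed function satisfies
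\begin{equation}\label{eq:twisted}
\Pr[X(\bK e^{ih})\in\mathcal O]\ge p_1 .
\end{equation}

\subsection{Cost of the twist}

We finish with the relative entropy form of the Mermin-Wagner argument \cite{FP}. Let $\Pr_h$ be the distribution of $e^{ih(y/\sigma)}\psi_y$. Its entropy relative to the thermal state is the mean energy change divided by $k_BT$. Since $G$ is real,
\begin{equation}
S=\frac{\hbar^2}{mk_BT}\sum_{\av{yy'}}G(y-y')\Big[1-\cos\Big(h\big(\tfrac y\sigma\big)-h\big(\tfrac{y'}\sigma\big)\Big)\Big].
\end{equation}
There are $O(\sigma^2)$ nonzero terms, each of size $O(\sigma^{-2})$, so $S\le C$. For any event $A$, the entropy inequality gives
\begin{equation}
\Pr[A]\ge\exp\Big(-\frac{S+\ln2}{\Pr_h[A]}\Big).
\end{equation}
Together with Eq.~\eqref{eq:twisted}, this proves Eq.~\eqref{eq:pos}.

\section{Gaussian limit in the normal phase}\label{app:normal}

\subsection{Central limit theorem}

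Finite susceptibility is known to imply Gaussian fluctuations in scalar ferromagnets \cite{Newman}. We give a direct argument for two components.

For a nonnegative Schwartz function $f$, put $U(f)=\sigma^{-1}\sum_yf(y/\sigma)u_y$, and define $V(f)$ from $v$ in the same way. Since $G$ is summable,
\begin{equation}
\av{U(f)U(f')}\to\frac\chi2\int ff' .
\end{equation}
For a list $A$ of $2n$ sites, Eq.~\eqref{eq:I1} gives $\av{u_A}\ge\max_\Pi W_\Pi$. Combining this with Eq.~\eqref{eq:I3},
\begin{equation}
0\le\sum_\Pi W_\Pi-\av{u_A}\le\sum_{\Pi\ne\Pi'}\min(W_\Pi,W_{\Pi'}).
\end{equation}

Multiply by $\sigma^{-2n}\prod_if_i(y_i/\sigma)$ and sum over the sites. Terms in which some pair of $\Pi$ or $\Pi'$ is separated by more than $R$ contribute at most $C\sum_{|y|>R}G(y)$. In the other terms, the two distinct pairings bind the sites into at most $n-1$ clusters of bounded size, so their contribution is $O_R(\sigma^{-2})$. Letting $\sigma\to\infty$ and then $R\to\infty$ shows that the moments of $U$ converge to their Wick values. The same holds for $V$.

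For mixed moments, use that $U$ has the same distribution as $(U+V)/\sqrt2$. Expanding a moment of the latter gives a sum of mixed moments with positive coefficients. By Eqs.~\eqref{eq:I2} and \eqref{eq:I3}, each is at most its Wick value for independent components. Their sum converges to the sum of these values, so each term converges.

Hence $\sigma\psi_\sigma(x_j)$ converges to a complex Gaussian vector. Its real and imaginary parts $\mathbf a,\mathbf b\in\mathbb R^3$ are independent and have the same covariance $\Sigma$. The correlation coefficient between two corners is $r=e^{-\varepsilon^2/4}$.

\subsection{Probability of a vortex}

The barycentric coordinates of the origin are proportional to $\mathbf a\times\mathbf b$. The origin is thus surrounded when the three components of this vector have the same sign.

Write $\mathbf a=\Sigma^{1/2}\mathbf a'$ and $\mathbf b=\Sigma^{1/2}\mathbf b'$. Then $\mathbf a\times\mathbf b\propto\Sigma^{-1/2}(\mathbf a'\times\mathbf b')$, and $\mathbf a'\times\mathbf b'$ is isotropic. The direction of $\mathbf a\times\mathbf b$ is therefore that of a Gaussian vector with covariance $\Sigma^{-1}$, whose correlation coefficient is $-r/(1+r)$. The trivariate orthant formula gives
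\begin{equation}
P_N=2\Big[\frac18-\frac3{4\pi}\arcsin\frac r{1+r}\Big],
\end{equation}
which is Eq.~\eqref{eq:PN}. For small $\varepsilon$, $P_N=\sqrt3\,\varepsilon^2/16\pi+O(\varepsilon^4)$, which gives Eq.~\eqref{eq:nuN}.

\section{Bound on spin-wave vortices}\label{app:bound}

Here we prove Eq.~\eqref{eq:bound}. Write $K_j=K(\cdot-x_j)$, and let $x_0$ be the center of the triangle. The distance $d$ from $x_0$ to a corner obeys $d^2=\varepsilon^2/3\le1/12$. We repeatedly use
\begin{equation}\label{eq:kappa}
\iint K(y)K(y'-x)\,e^{-|y-y'|^2/2\tau}=\frac{\tau}{2+\tau}\,e^{-|x|^2/2(2+\tau)} .
\end{equation}

\subsection{Short wavelengths}

Fix a scale $\tau_0$, condition on $\phi_{\tau_0}$, and put $\gamma=\int K_0\phi_{\tau_0}$. We treat the shorter scales by the martingale method familiar from the sine-Gordon model \cite{LRVsg}. By Eq.~\eqref{eq:incr},
\begin{equation}
(\tau_0/\tau)^{\alpha/4}\int K_j\,e^{i(\phi_\tau-\gamma)}
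\end{equation}
is a continuous martingale as $\tau$ decreases from $\tau_0$. Since sines and cosines are bounded by one, Eq.~\eqref{eq:kappa} bounds the quadratic variation of its real part, and of its imaginary part, by
\begin{equation}\label{eq:qv}
\frac\alpha2\int_0^{\tau_0}\Big(\frac{\tau_0}\tau\Big)^{\alpha/2}\frac{d\tau}{2+\tau}
\le\frac{\alpha\tau_0}{4-2\alpha}\le\frac{2\alpha\tau_0}7\equiv s^2 .
\end{equation}
The martingale therefore converges, and
\begin{equation}\label{eq:split}
\tau_0^{\alpha/4}e^{-i\gamma}\Psi(x_j)=\int K_j\,e^{i(\phi_{\tau_0}-\gamma)}+N_j .
\end{equation}
A continuous martingale is a time-changed Brownian motion \cite{RY}. By the reflection principle,
\begin{equation}\label{eq:refl}
\Pr[-\re N_j\ge z\mid\phi_{\tau_0}]\le\Pr[s|\xi|\ge z]
\end{equation}
for all $z$, where $\xi$ is a standard normal variable. The same bound holds for the opposite sign and for $\im N_j$.

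If the $\Psi(x_j)$ surround the origin, the real part of Eq.~\eqref{eq:split} is nonpositive for some $j$. For all real $x$ we have
\begin{equation}
\cos x\ge\frac\pi4-\frac{x^2}\pi .
\end{equation}
Indeed, for $|x|\le\pi$ the right side is a tangent to $\cos x$, viewed as a convex function of $x^2$, and for larger $|x|$ it is below $-1$. With $Q=\int K_1(\phi_{\tau_0}-\gamma)^2$, symmetry and Eq.~\eqref{eq:refl} give
\begin{equation}\label{eq:red}
P_S\le3\Pr\big[Q+\pi s|\xi|\ge\pi^2/4\big],
\end{equation}
where $\xi$ is independent of $Q$.

\subsection{Long wavelengths}

Put the corner $x_1$ at the origin, and write
\begin{equation}\label{eq:Q}
Q=\int K\Big(\phi_{\tau_0}-\!\int K\phi_{\tau_0}\Big)^2+\Big(\int(K-K_0)\phi_{\tau_0}\Big)^2 .
\end{equation}
The first term equals $\sum_iv_i\xi_i^2$, with independent standard normals $\xi_i$. Here $v_1\ge v_2\ge\cdots$ are the eigenvalues of the covariance of $\phi_{\tau_0}$ on functions of zero mean in $L^2(K\,d^2y)$.

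The second term is a nonnegative quadratic form of rank one. By Eq.~\eqref{eq:kappa} its mean is
\begin{equation}
\Delta\le\frac{\alpha d^2}2\int_0^\infty\frac{d\tau}{(2+\tau)^2}\le\frac\alpha{48}.
\end{equation}
The eigenvalues of $Q$ are therefore $v_i'=v_i+\Delta_i$, with $\Delta_i\ge0$ and $\sum_i\Delta_i=\Delta$.

The trace follows from Eq.~\eqref{eq:kappa}. The two Cartesian coordinates, used as trial functions, give a lower bound on the leading pair:
\begin{gather}
\sum_iv_i=\frac\alpha2\ln\Big(1+\frac2{\tau_0}\Big),\label{eq:trace}\\
v_1,v_2\ge\frac\alpha2\int_{\tau_0}^\infty\frac{d\tau}{(2+\tau)^2}=\frac\alpha{4+2\tau_0}.\label{eq:trial}
\end{gather}

For upper bounds we may set $\tau_0=0$, since this increases the covariance. The kernel is then $-\alpha\ln|y-y'|$, and it separates by angular momentum $l$. Let $\mathcal S_l$ be the sum of the squared eigenvalues in sector $l$.

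For $l\ne0$ the radial kernel is $(\alpha/2|l|)(r_</r_>)^{|l|}$. Under the weight $K$, the variable $p=r^2/2$ has the unit exponential distribution. Hence $\rho=(r_</r_>)^2$ has density $2/(1+\rho)^2$ on $[0,1]$, and
\begin{equation}
\mathcal S_l=\frac{\alpha^2}{2l^2}\int_0^1\frac{\rho^{|l|}\,d\rho}{(1+\rho)^2}.
\end{equation}
Evaluating this for $|l|=1$, and using $\rho/(1+\rho)^2\le1/4$ otherwise, we find
\begin{gather}
\mathcal S_{\pm1}=\tfrac14(2\ln2-1)\alpha^2<0.09658\,\alpha^2,\\
\sum_{|l|\ge2}\mathcal S_l\le\tfrac14[\zeta(3)-1]\alpha^2<0.05052\,\alpha^2 .
\end{gather}

For $l=0$, the angular average of $\phi$ is a Brownian motion in $\ln r$ with variance $\alpha$ per unit time. Expressed through its increments, the quadratic form has kernel $\alpha(1-e^{-p_<})e^{-p_>}$ with respect to $d\ln r=dp/2p$. Substituting $p_<=\rho p_>$ and doing the Frullani integral over $p_>$ gives
\begin{align}
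\mathcal S_0&=\frac{\alpha^2}2\int_0^1\frac{d\rho}\rho\ln\Big[1+\frac{\rho^2}{4(1+\rho)}\Big]\nonumber\\
&\le\tfrac18(1-\ln2)\alpha^2<0.03836\,\alpha^2 .
\end{align}

By Eq.~\eqref{eq:trial}, the leading eigenvalue in each sector $l=\pm1$ is at least $\alpha/4$ at $\tau_0=0$. The remaining eigenvalues of that sector thus contribute less than $0.03408\,\alpha^2$ to $\mathcal S_{\pm1}$. It follows that, for every $\tau_0$,
\begin{equation}\label{eq:eig}
\begin{gathered}
v_1,v_2\le0.3108\,\alpha,\qquad v_3\le0.196\,\alpha,\\
\sum_{i\ge3}v_i^2\le0.158\,\alpha^2 .
\end{gathered}
\end{equation}

\subsection{Combining the estimates}

We now choose $\tau_0=1/16$, so that $s^2=\alpha/56$. Equations~\eqref{eq:trace} and \eqref{eq:trial} give
\begin{equation}
\sum_{i\ge3}v_i\le\Big(\frac{\ln33}2-\frac{16}{33}\Big)\alpha<1.2635\,\alpha .
\end{equation}
Put $\bar v=0.332\,\alpha$, which exceeds $v_1'$ and $v_2'$, and let $t=1/2\bar v$. Then $Q\le\bar v(\xi_1^2+\xi_2^2)+Q'$, where $Q'=\sum_{i\ge3}v_i'\xi_i^2$.

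For every real $x$, the probability that $\bar v(\xi_1^2+\xi_2^2)\ge x$ is at most $e^{-tx}$. Conditioning on $Q'$ and $\xi$ in Eq.~\eqref{eq:red}, we obtain
\begin{equation}
P_S\le3\,e^{-t\pi^2/4}\,\av{e^{tQ'}}\cdot2e^{t^2\pi^2s^2/2}.
\end{equation}
Here $t\pi^2/4>3.71/\alpha$ and $t^2\pi^2s^2/2<0.2/\alpha$.

It remains to bound $\ln\av{e^{tQ'}}=-\frac12\sum_{i\ge3}\ln(1-v_i'/\bar v)$. We use $-\ln(1-x)\le x+0.87x^2$ for $0\le x\le0.196/0.332$, and control the shifts $\Delta_i$ by the mean value theorem. This gives
\begin{align}
\ln\av{e^{tQ'}}&\le\frac{1.2635}{2(0.332)}+\frac{0.87\times0.158}{2(0.332)^2}\nonumber\\
&\quad+\frac{1/48}{2(0.332-0.196-1/48)}<2.62 .
\end{align}
Since $6e^{2.62}<83$, Eq.~\eqref{eq:bound} follows.

\section{Limit and activation energy in the superfluid}\label{app:rate}

\subsection{Existence of the limit}

To deduce $P(\sigma)\to P_S$ from (S), we must show that the origin lies on an edge of the limiting triangle with probability zero. It suffices to show that $F=\im[\Psi(x_j)\Psi^*(x_k)]$ is almost surely nonzero for $j\ne k$.

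Shifting $\phi$ by a smooth function $h$ of compact support multiplies the chaos by $e^{ih}$. The variable $F(\phi+h)$ is thus real analytic on any finite-dimensional space of such $h$. It vanishes there either identically or on a null set. Up to null sets, the event $F=0$ is therefore invariant under all these shifts. They are dense among the shifts of finite energy, so the Gaussian zero-one law \cite{Bogachev} gives this event probability zero or one.

Suppose that the probability is one. Then, for all $h$,
\begin{equation}
\im\iint\frac{K_j(y)K_k(y')}{|y-y'|^\alpha}\,e^{i[h(y)-h(y')]}=0 .
\end{equation}
To first order in $h$ this requires $K_jw_k=K_kw_j$, where $w_j=K_j*|y|^{-\alpha}$. But $w_j/w_k\to1$ at infinity, whereas $K_j/K_k$ is unbounded. The probability is therefore zero.

\subsection{Large deviations}

We return to Eq.~\eqref{eq:split}, with $\tau_0$ arbitrary. The field $\phi_{\tau_0}-\gamma$ is $\sqrt\alpha$ times a fixed Gaussian element of $L^2((K_1+K_2+K_3)\,d^2y)$. The integrals in Eq.~\eqref{eq:split} are Lipschitz functions on this space.

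Schilder's theorem \cite{DS} therefore applies to these integrals. Up to a common phase, they take the values $z_j[\theta_{\tau_0}]$ at exponential cost $\E[\theta]/\alpha$. Here $\theta_{\tau_0}$ is $\theta$ convolved with a Gaussian of variance $\tau_0/2$. The two errors that remain obey
\begin{gather}
|z_j[\theta_{\tau_0}]-z_j[\theta]|\le C\sqrt{\tau_0\,\E[\theta]},\label{eq:err1}\\
\Pr[|N_j|>\delta\mid\phi_{\tau_0}]\le4e^{-\delta^2/4s^2},\label{eq:err2}
\end{gather}
by Cauchy-Schwarz and Eq.~\eqref{eq:refl}, respectively.

For the upper bound on $P_S$, a vortex requires either that some $|N_j|>\delta$, or that the triangle formed by the three integrals comes within $\delta$ of the origin. Let $\alpha\to0$, then $\tau_0\to0$, and then $\delta\to0$. The first event becomes negligible by Eqs.~\eqref{eq:qv} and \eqref{eq:err2}. The cost of the second tends to $c_\varepsilon$. This follows from Eq.~\eqref{eq:err1}, the lower semicontinuity of $\E$, and the compactness in $L^2_{\rm loc}$ of profiles of bounded energy modulo constants. Hence $\limsup\alpha\ln P_S\le-c_\varepsilon$.

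Conversely, suppose that the $z_j[\theta]$ strictly surround the origin. For small $\tau_0$ so do the $z_j[\theta_{\tau_0}]$, with a fixed margin. Schilder's lower bound and Eq.~\eqref{eq:err2} then give $\liminf\alpha\ln P_S\ge-\E[\theta]$.

It remains to show that requiring strict enclosure does not raise the infimum $c_\varepsilon$. Let $\theta$ have finite energy, and let its closed triangle contain the origin. We claim that the derivative $h\mapsto(i\int K_je^{i\theta}h)_j$, on real test functions, maps onto $\mathbb C^3$.

If it does not, there is a nonzero combination $\Phi=\sum_jb_jK_j$ with $\re(e^{i\theta}\Phi)=0$. Then $e^{2i\theta}=-\Phi^*/\Phi$ almost everywhere. Finite energy implies that the oscillation of $\theta$ tends to zero along some sequence of large circles. Far out in the direction $x_j-x_0$, the term $b_jK_j$ dominates $\Phi$ whenever $b_j\ne0$. All nonzero $b_j$ must therefore have the same phase modulo $\pi$, and so $\theta$ is constant. But then the $z_j$ are equal and nonzero, a contradiction.

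The map $\theta\mapsto(z_1,z_2,z_3)$ is thus locally onto. An arbitrarily small change in $\theta$, and in its energy, puts the origin strictly inside the triangle. This proves the limit in Eq.~\eqref{eq:rate}.

\subsection{Bounds on the rate}

Equation~\eqref{eq:bound} gives $c_\varepsilon\ge3.5$. For the upper bound, put the corner $x_1$ at the origin and take
\begin{equation}
\theta(y)=\sqrt{2a}\;y_1\,e^{-|y|^2/4},
\end{equation}
where $y_1$ is a Cartesian coordinate. Gaussian integration gives $\E[\theta]=a$ and
\begin{equation}
z_1[\theta]=\sum_{n\ge0}\frac{(-a)^n}{n!\,(n+1)^{n+1}} .
\end{equation}
This equals one at $a=0$. At $a=6.6$ the first five terms sum to less than $-0.005$. The remainder is negative, because its terms alternate and decrease in size. Hence $z_1$ vanishes for some $a<6.6$, and $c_\varepsilon<6.6$.

\end{document}
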